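\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Rank-finiteness for generalised orbifolds\\ with finitely generated weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalised orbifold of a modular category has finitely many labels, and each label carries a positive weight. We prove that a unitary modular category has only finitely many unitary orbifolds with a bounded number of labels and with weights in a given finitely generated subgroup of $\R_{>0}$. The same holds if the weights lie in an unspecified real quadratic field and have bounded norm.

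For the trivial modular category this answers Ostrik's rank-finiteness question, in every rank, for unitary fusion categories whose simple objects have dimensions in a given finitely generated group. No bound on the fusion multiplicities or on the exponent is assumed. The proof extracts from any infinite family a family with two labels, and excludes the latter using the modular representation at the prime $2$.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

An orbifold datum in a modular fusion category $\mc C$ \cite{CRS} determines a new modular fusion category. Mulevi\v{c}ius and Runkel \cite{MR} found such data in the Ising categories by solving polynomial equations. One of their solutions inverts the condensation of the $E_6$ algebra in $\mc C(sl(2),10)$, and they proposed to explore Witt classes by a systematic search of this kind. It was shown later that every condensation is inverted by an orbifold datum \cite{Mu}.

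Such a search proceeds by the number of labels, and one would like to know that each stage has a finite answer. This paper proves that it does once the arithmetic type of the weights is fixed.

\medskip

We use the following terminology. Let $\mc C$ be a unitary modular category. An \emph{orbifold} of $\mc C$ is a unitary modular category $\mc D$ with a connected commutative Q-system $A$ whose category of local modules is $\mc C$. The category $\mc F=\mc D_A$ of all $A$-modules is a unitary fusion category containing $\mc C$. The \emph{labels} of the orbifold are the indecomposable summands $\mc M$ of $\mc F$ as a $\mc C$-module category. The \emph{weight} of a label is
\[
 n(\mc M)=\frac{1}{\Dim\mc C}\sum_{X\in\operatorname{Irr}\mc M} d_X^{\,2}\ ,
\]
where $d_X$ is the dimension of $X$. The weights are algebraic integers, and their sum is $d_A$. The $E_6$ example has two labels, of weights $1$ and $2+\sqrt3$.

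\begin{thm}\label{thm:orb}
Fix a unitary modular category $\mc C$, integers $b$ and $M$, and a finitely generated subgroup $\Gamma\subset\R_{>0}$. Up to equivalence, only finitely many $\mc D$ occur in orbifolds of $\mc C$ with at most $b$ labels for which
\begin{enumerate}[(a)]
\item all weights lie in $\Gamma$, or
\item all weights have norm at most $M$ in some real quadratic field, which may depend on the orbifold.
\end{enumerate}
\end{thm}

For $\mc C=\operatorname{Vect}$ the category $\mc F$ is an arbitrary unitary fusion category, $\mc D$ is its Drinfeld centre, and the labels are the simple objects of $\mc F$. Ostrik \cite{Os1} asked whether there are only finitely many fusion categories of each rank. We obtain:

\begin{thm}\label{thm:fus}
Fix $r$, $M$ and $\Gamma$. Up to equivalence there are only finitely many unitary fusion categories of rank at most $r$ for which
\begin{enumerate}[(a)]
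\item the dimensions of all simple objects lie in $\Gamma$, or
\item the squared dimensions of all simple objects have norm at most $M$ in some real quadratic field, which may depend on the category.
\end{enumerate}
\end{thm}

Part (a) applies, for example, to the categories whose simple dimensions lie in a given number field and have norms divisible only by primes from a given finite set.

\begin{rem}~
\begin{enumerate}
\item Rank-finiteness is known for weakly integral fusion categories \cite{ENO}, for modular categories \cite{BNRW} and for braided fusion categories \cite{JMNR}. In the first case it rests on Landau's lemma about sums of unit fractions, which says nothing about sums of irrational numbers. In the other two it uses the braiding. There are also classifications in small rank \cite{Os1,Os2,La,DPP}. As far as we know, Theorem~\ref{thm:fus} is the first result in arbitrary rank that allows irrational dimensions and unbounded multiplicities and needs no braiding.
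\item The hypotheses fit the recently discovered infinite families. For Haagerup--Izumi fusion rules \cite{Hu,GSY} and Fibonacci--Coxeter fusion rules \cite{HL}, all simple dimensions are units in one quadratic field. For a near-group category of type $G+k|G|$ with irrational dimension \cite{RW,SWY}, the non-invertible simple object has squared dimension of norm $|G|^2$, whatever $k$ is. So part (b) bounds $k$ in terms of $|G|$ in the unitary case. The modular data of Lie type in \cite{Sch2} suggest many more families with quadratic parameters.
\item We do not settle Ostrik's question in full. We assume unitarity, and we do not treat families in which the simple dimensions involve infinitely many primes, or infinitely many fields outside case (b). The proofs are ineffective.
\end{enumerate}
\end{rem}

The proof starts from an infinite family and has three steps. First, a theorem on greatest common divisors shows that the weights in a minimal such family are quadratic integers of bounded norm. Second, the Galois conjugates of the dimensions are then small, which forces large fusion multiplicities. An expansion argument turns these into a subcategory with only two labels, after a Morita equivalence. Third, two labels are excluded by the Frobenius--Schur indicator of the non-trivial summand of $A$. The use of indicators goes back to \cite{Os1,Os2,La}. Here it is combined with an integrality property of the modular representation away from $2$.

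\medskip

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:quad}, \ref{sec:extract} and \ref{sec:two} carry out the three steps, and Section~\ref{sec:proofs} deduces the theorems. The integrality property is proved in an appendix.

\section{Modular data, weights and sequences}\label{sec:prelim}

In this section we fix notation and state the results we quote. All categories are over $\C$ and pseudo-unitary, with the spherical structure for which dimensions are positive.

Dimensions are totally real cyclotomic integers, and they dominate the absolute values of their Galois conjugates \cite{ENO}. So if a sum of dimensions, or of their squares, lies in a field $K$, then so does each term. We call this \emph{dominance}. It implies that the objects with dimension in $K$ form a fusion subcategory. By Ocneanu rigidity \cite{ENO} there are finitely many fusion or modular categories of bounded dimension, and each has finitely many indecomposable module categories.

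\subsection{Modular data}

Let $\mc D$ be modular, with Grothendieck ring $R$ and simple objects $e_i$, which we take as an orthonormal basis of $R\otimes\C$. Write $N_f$ for multiplication by $f$. Let $S$ be the unitary $S$-matrix and $T=\diag(\theta_i)$, so that $(ST)^3=\xi S^2$ for a root of unity $\xi$. Put
\[
 x=Se_\one\ ,\qquad x_i=d_i/\sqrt{\Dim\mc D}\ ,\qquad \chi_i(f)=(Sf)_i/x_i\ .
\]
The $\chi_i$ are the characters of $R$. Their values on $R$ and the numbers $1/x_i$ are algebraic integers. We use the following facts.

\begin{enumerate}[(M1)]
\item \cite{NS,DLN} Choose $\zeta$ with $\zeta^3=\xi$, and let $\mf s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\mf t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\rho(\mf s)=S$, $\rho(\mf t)=\zeta^{-1}T$ defines a representation of $SL_2(\Z/n)$, where $n$ divides $12\operatorname{ord}T$. Its matrices have entries in the $n$-th cyclotomic field. A Galois automorphism $g$ permutes the simple objects, with
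\[
 g(S_{ij})=\pm S_{gi,j}\ ,\qquad \zeta^{-1}\theta_{gi}=g^2(\zeta^{-1}\theta_i)\ ,
\]
and the sign depends only on $g$ and $i$. The resulting signed permutation matrices are the images under $\rho$ of the diagonal matrices.
\item \cite{Et} The order of $T$ divides $(\Dim\mc D)^3$ in the ring of algebraic integers.
\item \cite[\S2 and Cor.\,5.6]{NS} For simple $V,W$ and $m\ge1$, the coefficient of $e_W$ in $ST^mN_VT^{-m}x$ is the trace of a rotation operator on $\Hom(W,V^{\otimes m})$ whose $m$-th power is $\theta_W^{-1}$.
\end{enumerate}

For $m=2$ and $W=\one$, (M3) is Bantay's formula
\begin{equation}\label{eq:bantay}
 \nu(V)=\sum_j \big|(ST^2x)_j\big|^2\,\chi_j(V)\ .
\end{equation}
Here the indicator $\nu(V)$ is $\pm1$ if $V$ is self-dual and $0$ otherwise. From (M1) we get
\begin{equation}\label{eq:units}
 \chi_j(g\one)=\pm\frac{g(x_j)}{x_j}=d_{g\one}\,\frac{g(d_j)}{d_j}\ .
\end{equation}
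These algebraic integers have norm $\pm1$. Hence $g(x_j)/x_j$, $d_{g\one}$ and $g(d_j)/d_j$ are units.

Let $T_2$ be the diagonal matrix of the $2$-primary parts $\theta_{i,2}$ of the twists, and put
\[
 U=ST_2S^{-1}=S^{-1}T_2S\ .
\]
The next lemma is proved in the appendix.

\begin{lem}\label{lem:integral}
The entries of $U$ are integral at every prime ideal not above $2$.
\end{lem}

\subsection{Condensation and weights}

Let $A\in\mc D$ be a connected \'etale algebra of dimension $t$, with category of local modules $\mc C$. We mark the data of $\mc C$ by a superscript $0$. Let $\iota$ be the matrix of the forgetful functor $\mc C\to\mc D$. Its transpose $\iota^*$ sends $e_j$ to the local part of $A\otimes j$. By \cite{KO,DMNO}, $\mc C$ is modular, $\xi^0=\xi$, $x^0_\one=t\,x_\one$, and $\iota$ intertwines $\rho^0$ and $\rho$ for the same choice of $\zeta$. In particular
\begin{equation}\label{eq:iota}
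 \iota^*x=x^0\ ,\qquad \chi_j(A)\,x_j=(\iota x^0)_j\ .
\end{equation}
Also $\iota$ commutes with the signed permutations of (M1). So the sign is the same for all summands of $A$, and their dimensions are totally positive.

If $\mc F_0\subset\mc F$ are fusion categories, the centre of $\mc F$ contains a connected \'etale algebra $A$ of dimension $\Dim\mc F/\Dim\mc F_0$. It is a subalgebra of the canonical Lagrangian algebra, so its length is at most the rank of $\mc F$. Its \'etale subalgebras correspond to the fusion subcategories between $\mc F_0$ and $\mc F$ \cite[Thm.\,4.10]{DMNO}.

We define the weights of $\mc F$ over $\mc F_0$ as in the introduction, using the indecomposable left $\mc F_0$-module summands $\mc M$ of $\mc F$. For a simple object $X$, let $E_X$ be the largest subobject of $X\otimes X^*$ in $\mc F_0$.

\begin{lem}\label{lem:weights}
For $X\in\mc M$ simple, $n(\mc M)=d_X^2/d_{E_X}$. This is a totally positive algebraic integer, and dominance holds for weights. The number $d_{E_X}$ lies in a finite set depending only on $\mc F_0$, and $\mc M$ has rank at most $\Dim\mc F_0$.
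\end{lem}

\begin{proof}
By the Perron--Frobenius theorem, $\sum_{a\in\operatorname{Irr}\mc F_0}d_a\,a\otimes X$ is a multiple of $\sum_{X'\in\operatorname{Irr}\mc M}d_{X'}X'$. Comparing the coefficients of $X$ and the total dimensions gives the formula.

The algebra $E_X$ is connected and separable, and $d_X^2/d_{E_X}$ is the dimension of $X\otimes X^*$ in the fusion category of $E_X$-bimodules. This gives integrality and dominance. Total positivity is clear from the definition.

The multiplicity of $a$ in $E_X$ is at most $d_a$. Finally, each summand of $a\otimes X$ has dimension at least $d_X/d_a$, so $a\otimes X$ has length at most $d_a^2$.
\end{proof}

\subsection{Sequences}

We argue by contradiction with sequences of categories. We choose a non-principal ultrafilter on the index set and suppress the index. Every statement is meant for almost all indices, and limits are taken along the ultrafilter.

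A quantity is \emph{fixed} if it is constant. A quantity with finitely many possible values is fixed. Examples are a category of bounded dimension, and an algebraic integer of bounded degree with bounded conjugates. We write $\alpha\lesssim\beta$ if $\alpha/\beta$ is bounded, and $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$.

We need two Diophantine theorems. Let $L$ be a number field and $\Sigma$ a finite set of places containing the infinite ones. Let $\mc O_\Sigma$ be the ring of $\Sigma$-integers and $h$ the absolute logarithmic height.

\begin{enumerate}[(D1)]
\item \cite{Ev} Let $z_1,\dots,z_m\in\mc O_\Sigma^\times$ have no vanishing proper non-empty subsum. If $\sum z_i=0$, there are finitely many possibilities for $(z_1:\dots:z_m)$. Otherwise the ideal $(\sum z_i)\mc O_\Sigma$ has logarithmic norm at least $\frac12h(z_1:\dots:z_m)-O(1)$.
\item \cite{Le} Let $P_1,P_2\in L[q_1,\dots,q_s]$ be coprime and not both zero at the origin, and let $\epsilon>0$. For $q\in(\mc O_\Sigma^\times)^s$ outside finitely many translates of proper algebraic subgroups, the ideal $(P_1(q),P_2(q))\mc O_\Sigma$ has logarithmic norm at most $\epsilon\max_ih(q_i)$.
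\end{enumerate}

Suppose we are given finitely many sequences in a finitely generated group of real algebraic numbers. Modulo fixed elements they generate a finitely generated abelian group, which is torsion-free. Choose a basis $q=(q_1,\dots,q_s)$ with $q_i>0$. Each given sequence is then $c\,q^m$ with $c$ fixed and $m\in\Z^s$, and $q^m$ is fixed only for $m=0$. We call $q$ \emph{monomial coordinates}. The point $q$ avoids any given translate of a proper subgroup. By (D1), $q_1,\dots,q_s$ satisfy no polynomial relation with fixed complex coefficients.

\section{Minimal families have quadratic weights}\label{sec:quad}

In this section $\mc F$ is a sequence of fusion categories of bounded rank and unbounded dimension, whose simple objects have dimensions in $\Gamma$. The simple objects of bounded dimension span a fixed fusion subcategory $\mc F_0$. We call $\mc F$ \emph{minimal} if every proper fusion subcategory has bounded dimension.

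\begin{prp}\label{prp:quad}
If $\mc F$ is minimal, its weights over $\mc F_0$ lie in a fixed real quadratic field and have bounded norm.
\end{prp}

\begin{proof}
Let $\mc D$ be the centre of $\mc F$ and $A$ the algebra belonging to $\mc F_0$. Put $t=d_A$ and $H=\log t$. The dimensions in $\mc F$ and $\mc D$ lie in a fixed abelian number field, with Galois group $\mc G$. We use two consequences of minimality.

First, a simple object $X\notin\mc F_0$ generates $\mc F$. Every simple object occurs in a bounded tensor power of $X$, so $\log d_X\gtrsim H$.

Second, $A$ has no \'etale subalgebras besides $\one$ and $A$. For a field $K$, the summands of $A$ with dimension in $K$ form a connected subalgebra on which the Frobenius pairing is non-degenerate. This subalgebra is \'etale \cite{KO}. Hence
\begin{equation}\label{eq:primitive}
 \text{if one summand $j\ne\one$ of $A$ has $d_j\in K$, then all summands do.}
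\end{equation}

No summand $j\neq\one$ has rational dimension. Otherwise all $d_j$ are integers. Choose a fixed integer $c$ divisible by $1/x^0_\one$. Then $ct/d_j$ is an integer, and $\sum_j[A:j]\,d_j/(ct)=1/c$ is a sum of boundedly many unit fractions, one of which is $1/(ct)$. Landau's lemma then bounds $t$.

\emph{A divisibility.} Pairing $Sf$ with $\iota e_\one$ gives, for $f\in R\otimes\C$,
\[
 \sum_j[A:j]\,d_j\,\chi_j(f)=t\cdot\dim(\iota^*f)\ .
\]
For each summand $j\ne\one$ choose $g_j\in\mc G$, extend it to a Galois automorphism, and take $f=\prod_{j\neq\one}\big(e_{g_j\one}-\chi_j(g_j\one)\big)$. Only the term $j=\one$ survives on the left. By \eqref{eq:units}, $t$ divides $\prod_{j\ne\one}(\mu_{j,g_j}-1)$, where $\mu_{j,g}=g(d_j)/d_j$. Therefore
\begin{equation}\label{eq:divides}
 t\ \Big|\ \prod_{j\ne\one}\mf a_j\ ,\qquad \mf a_j=\big(\mu_{j,g}-1\ :\ g\in\mc G\big)\ .
\end{equation}

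\emph{Factorising $t$.} By Lemma~\ref{lem:weights}, the weights, the units $\mu_{j,g}$ and their conjugates lie in a finitely generated group. Choose monomial coordinates $q$ for them. Then $h(q_i)\lesssim H$, and $\mc G$ acts on the exponent lattice $\Z^s$. The sum of the weights is $t=P(q)$ for a fixed Laurent polynomial $P$ with positive coefficients.

Consider the linear form $\varphi(m)=\lim H^{-1}\log q^m$. The weight of $\mc F_0$ is $1$, and $\varphi>0$ on the exponents of all other weights. So the part of $P$ on which $\varphi$ is minimal is the single monomial $1$. Minimal parts multiply, so the minimal part of each irreducible factor $P'$ of $P$ over $\overline\Q$ is a single monomial. Hence $\varphi$ is non-constant on the exponents of $P'$.

Choose $L$ and $\Sigma$ so that the $q_i$ and the non-zero coefficients of all factors are $\Sigma$-units. By (D1), the ideal $P'(q)\mc O_\Sigma$ has logarithmic norm $\gtrsim H$. It divides $t$. By \eqref{eq:divides} there is a summand $j\neq\one$ for which the ideal $(P'(q),\mf a_j)\mc O_\Sigma$ has logarithmic norm $\gtrsim H$.

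Write $\mu_{j,g}=c_gq^{m_g}$. If $m_g=0$, then $c_g=1$, since otherwise $\mf a_j$ has bounded norm. If $m_g\ne0$, a monomial change of variables turns $c_gq^{m_g}-1$ into $c_gq_1^e-1$ with $e>0$, and (D2) shows that $P'$ divides it. As $d_j$ is irrational, the second case occurs. Thus, up to a monomial factor,
\[
 P'=q^m-c\ ,\qquad m\text{ primitive},\qquad m_g\in\Z m\ \text{ for all }g\ .
\]

\emph{Conclusion.} We have $m_{gg'}=m_g+g\,m_{g'}$. So $\mc G$ preserves the line through $m$ and acts on it by a sign character. On the kernel of this character, $g\mapsto m_g$ is a homomorphism from a finite group to $\Z m$, hence zero. Then $\mu_{j,g}=1$ for $g$ in the kernel, so $d_j$ lies in a fixed real quadratic field $K$. By \eqref{eq:primitive} we get $t\in K$, and by dominance all weights lie in $K$.

For each factor $P'$, a non-zero power of $q^m$ is a fixed multiple of a unit. Every exponent of $P$ is an integer combination of these vectors $m$, because $0$ is an exponent of $P$. So a positive power of each weight is a fixed multiple of a unit, and the norm of each weight is fixed.
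\end{proof}

\section{Extracting an orbifold with two labels}\label{sec:extract}

This section is the only place where we need unitarity. The main idea is a categorical form of Gowers' quasirandomness \cite{Go}. Similar uses of positivity occur for the multipliers of \cite{PV} and the Schur products of \cite{LPW}.

\begin{prp}\label{prp:extract}
Let $\mc F$ be a sequence of unitary fusion categories of bounded rank and unbounded dimension. Suppose that its weights over $\mc F_0$ lie in a fixed real quadratic field $K$ and have bounded norm. Then there is a sequence of modular categories with connected \'etale algebras $A=\one\oplus Y$, where $Y$ is simple, such that the category of local modules is fixed and $d_Y$ is an unbounded, totally positive unit of $K$.
\end{prp}

Let $\sigma$ be an automorphism of $\C$ which is non-trivial on $K$. A weight $n$ satisfies $\sigma(n)\lesssim1/n$. By Lemma~\ref{lem:weights},
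\begin{equation}\label{eq:small}
 |\sigma(d_v)|\lesssim 1/d_v
\end{equation}
for every simple object $v$ of $\mc F$.

\subsection{A smallest bimodule}

Choose one connected Q-system $P_i$ in $\mc F_0$ from each Morita class of such Q-systems. Let $\mc B=\bigoplus_{i,j}\mc B_{ij}$ be the unitary multifusion category of $P_i$-$P_j$-bimodules in $\mc F$, with its spherical dimensions.

A simple bimodule $v$ is a summand of $P_i\otimes X'\otimes P_j$ for a simple $X'\in\mc F$. This object has bounded length, and its summands have dimension $\asymp d_{X'}$. So $\mc B$ has bounded rank and \eqref{eq:small} holds in $\mc B$. A simple bimodule has bounded dimension exactly if it lies in $\mc F_0$.

Among the simple objects of unbounded dimension choose $X\in\mc B_{ij}$ of least dimension $d$. Then
\begin{equation}\label{eq:reduced}
 \text{the only bounded summand of $X\otimes X^*$ or of $X^*\otimes X$ is the unit.}
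\end{equation}
Indeed, the bounded part $E$ of $X\otimes X^*$ is a connected Q-system acting on $X$. It is Morita equivalent to one of the $P_k$. So $E\cong a\otimes a^*$ and $X\cong a\otimes\widetilde X$ for some bounded $a\in\mc B_{ik}$. Minimality of $d$ gives $d_a=1$, so $E$ is trivial. The other side is the same.

Write $X\otimes X^*=\one\oplus\bigoplus_vN_v\,v$ and apply $\sigma$ to the dimensions:
\[
 \sigma(d)^2=1+\sum_vN_v\,\sigma(d_v)\ .
\]
The left side tends to $0$, and $|\sigma(d_v)|\lesssim1/d$ for all $v$ in the sum. So $\sum N_v\gtrsim d$. As the rank is bounded,
\begin{equation}\label{eq:energy}
 \dim\End(X\otimes X^*)\gtrsim d^2\ .
\end{equation}

\subsection{Typical summands}

Keep $j$ as above, and let $\mc H_k$ be the Hilbert space with orthonormal basis $\operatorname{Irr}\mc B_{kj}$. An object $V\in\mc B_{kl}$ acts by left multiplication $\mc H_l\to\mc H_k$, with norm at most $d_V$.

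We use the standard realisation of this regular representation in the centre \cite{NY1,NY2}. The objects $I_k=\bigoplus_{Z\in\operatorname{Irr}\mc B_{kj}}Z\otimes Z^*$ carry a unitary half-braiding $c_V:I_k\otimes V\to V\otimes I_l$. We have $\Hom(\one,I_k)=\mc H_k$, and for simple $V$
\begin{equation}\label{eq:regular}
 (\id_V\otimes\,\eta^*)\circ c_V\circ(\eta'\otimes\id_V)=\frac{\langle\eta',V\eta\rangle}{d_V}\,\id_V\ ,
 \qquad \eta'\in\mc H_k,\ \eta\in\mc H_l\ .
\end{equation}

Call a simple summand $v$ of an object $V$ \emph{typical} if $[V:v]\,d_v/d_V$ does not tend to $0$. Since the rank is bounded, every non-zero object has a typical summand.

\begin{lem}\label{lem:typical}
Let $m\geq1$ be fixed and let $v$ be a typical summand of $(X\otimes X^*)^{\otimes m}$. Then the operators $v/d_v$ and $(XX^*/d^2)^m$ on $\mc H_i$ differ by $o(1)$ in norm.
\end{lem}

\begin{proof}
Let $V$ be simple. We show that a typical summand $v$ of $X\otimes V$ satisfies
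\[
 \big\|v/d_v-XV/(d\,d_V)\big\|\longrightarrow0\ .
\]
The same proof applies to $X^*$. The lemma follows by induction on the number of factors, since a typical summand of $X\otimes V'$ is typical in $X\otimes V$ for some typical summand $V$ of $V'$.

Take unit vectors $\eta',\eta$ and put
\[
 \alpha=c_X\circ(\eta'\otimes\id_X):X\to X\otimes I_j\ ,\qquad
 \beta=(\id_V\otimes\,\eta^*)\circ c_V:I_j\otimes V\to V\ .
\]
Both $\alpha$ and $\beta^*$ are isometries. By \eqref{eq:regular}, the endomorphism $\Phi=(\id_X\otimes\,\beta)\circ(\alpha\otimes\id_V)$ acts on the $v$-isotypic part of $X\otimes V$ by the scalar $\phi(v)=\langle\eta',v\eta\rangle/d_v$.

By \eqref{eq:reduced}, $\alpha$ has no component along a non-trivial bounded summand of $I_j$. The copies of the unit in $I_j$ contribute a scalar $\phi_0$ to $\Phi$. Let $J$ be the sum of the unbounded summands of $I_j$, and let $\alpha_J,\beta_J$ be the corresponding components. Let $\varrho,\varrho'\in\End(J)$ be the normalised partial traces of $\alpha_J\alpha_J^*$ over $X$ and of $\beta_J^*\beta_J$ over $V$. They are positive and have categorical trace at most $1$.

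All simple summands of $J$ have dimension at least $d$, so $\|\varrho\|\le1/d$. Computing the normalised trace of $(\Phi-\phi_0)^*(\Phi-\phi_0)$ gives
\[
 \sum_v\frac{[X\otimes V:v]\,d_v}{d\,d_V}\,|\phi(v)-\phi_0|^2=\Tr(\varrho\varrho')\le\frac1d\ .
\]
The mean of $\phi$ for these probabilities is $\langle\eta',XV\eta\rangle/(d\,d_V)$. So for typical $v$, the number $\phi(v)$ is within $o(1)$ of this mean, uniformly in $\eta$ and $\eta'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:extract}}

The operator $\Theta=XX^*/d^2$ is a positive contraction on $\mc H_i$, and $X$ is a unit vector in $\mc H_i$. Put $\kappa_m=\lim\langle\Theta^mX,X\rangle$. These are the moments of a probability measure on $[0,1]$, and $\kappa_1>0$ by \eqref{eq:energy}.

By Lemma~\ref{lem:typical}, each $\kappa_m$ with $m\ge1$ equals $\lim\langle vX,X\rangle/d_v$ for some simple $v$. So the $\kappa_m$ take only finitely many values. If the measure charged $(0,1)$, they would be strictly decreasing. It is therefore supported on $\{0,1\}$, with positive mass at $1$. Hence the unit vector $\eta=\Theta X/\|\Theta X\|$ satisfies $\langle\Theta\eta,\eta\rangle\to1$.

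Consider the simple objects $v\in\mc B_{ii}$ with $\langle\eta,v\eta\rangle/d_v\to1$. By \eqref{eq:regular} this condition says that
\[
 \|c_v\circ(\eta\otimes\id_v)-\id_v\otimes\,\eta\|\longrightarrow0\ .
\]
In this form it passes to tensor products and summands. So these objects span a fusion subcategory $\mc S$. It contains the typical summands of $X\otimes X^*$, which are unbounded by \eqref{eq:reduced}.

The multiplicity of $Z$ in $X\otimes X^*\otimes X$ is at most $d^3/d_Z$. So the coefficient of $Z$ in $\eta$ is $\lesssim d/d_Z$. Together with $[v\otimes Z:Z']\le d_Zd_{Z'}/d_v$ this gives $\langle\eta,v\eta\rangle/d_v\lesssim d^2/d_v^2$. Thus every unbounded simple object of $\mc S$ has dimension $\asymp d$.

Let $\mc S_0$ be the bounded part of $\mc S$, and put $t=\Dim\mc S/\Dim\mc S_0$. By Morita invariance, the weights of $\mc B_{ii}$ over its bounded part sum to $\Dim\mc F/\Dim\mc F_0\in K$, so they lie in $K$. By Lemma~\ref{lem:weights}, the weights of $\mc S$ over $\mc S_0$ are among them. Using \eqref{eq:small} we find
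\[
 t\in K\ ,\qquad t\asymp d^2\ ,\qquad \sigma(t)=1+O(d^{-2})\ .
\]
Let $A$ be the algebra of dimension $t$ in the centre of $\mc S$. Its category of local modules has bounded dimension, so it is fixed.

Since $t=x^0_\one/x_\one$, the number $u=t/\sigma(t)$ is a totally positive unit by \eqref{eq:units}. The algebraic integer $t-u=u(\sigma(t)-1)$ is bounded, and its conjugate $\sigma(t)-u^{-1}$ tends to $1$. So it is fixed and equal to $1$, that is, $t=1+u$.

The non-trivial summands of $A$ have totally positive dimensions in $K$, with sum $u$. A sum of two or more totally positive integers of $K$ has norm at least $4$. So there is only one non-trivial summand. \qed

\section{Orbifolds with two labels}\label{sec:two}

Here we rule out the families produced in the previous section.

\begin{prp}\label{prp:two}
There is no sequence of modular categories $\mc D$ with connected \'etale algebras $A=\one\oplus Y$, where $Y$ is simple, such that the category $\mc C$ of local modules is fixed and $u=d_Y$ is an unbounded, totally positive unit in a fixed real quadratic field $K$.
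\end{prp}

Suppose that such a sequence exists. Again let $\sigma$ be an automorphism of $\C$ with $\sigma(u)=u^{-1}$.

\subsection{The branching rules}

We have $x_Y=x^0_\one\,u/(1+u)$, so $\sigma(x_Y)=\sigma(x^0_\one)/(1+u)$. Hence the object $\sigma Y$ of $\mc D$ has the same dimension as the object $\sigma\one$ of $\mc C$. The local part of $A\otimes\sigma Y$ contains this object, so it is equal to it. By Galois symmetry $\iota^*e_Y=e_\one$.

The symmetric matrix $\iota^*\iota-1$ has non-negative integer entries, commutes with $S^0$ and fixes $e_\one$. So it fixes the positive vector $x^0$ and has norm $1$. Its columns are non-zero, so it is the matrix of an involution $a\mapsto\tilde a$ of $\operatorname{Irr}\mc C$. By \eqref{eq:iota} there are two cases.

\begin{itemize}
\item If $\tilde a\ne a$, then $\iota e_a=\iota e_{\tilde a}$ is a single simple object $j$, with $x_j=x^0_a$ and $\chi_j(A)=2$.
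\item If $\tilde a=a$, we say that $a$ \emph{splits}. Then $\iota e_a=e_{a^+}+e_{a^-}$, and for some $\lambda_a\ge1$
\[
 x_{a^+}=\frac{\lambda_a\,x^0_a}{1+\lambda_a}\ ,\qquad x_{a^-}=\frac{x^0_a}{1+\lambda_a}\ ,\qquad \chi_{a^\pm}(Y)=\lambda_a^{\mp1}\ .
\]
We put $w_a=e_{a^+}-e_{a^-}$.
\end{itemize}

Let $B$ be the set of simple objects of $\mc D$ which appear in these two cases. It has bounded size and is Galois stable. Hence each $\lambda_a$ is a totally positive unit.

We have $\lambda_a\le u$, with equality exactly if $a^-$ lies in the centraliser $\mc K$ of $Y$. Every simple object $k$ of $\mc K$ has the form $a^-$. Then $A\otimes k=a$ and $k\otimes Y=a^+$. So we may regard $\mc K$ as a subcategory of $\mc C$, and $\chi_{a^\pm}(k)=\chi^0_a(k)$ for $k\in\mc K$ and every split $a$.

The weights of $\mc D_A$ over $\mc C$ other than that of $\mc C$ lie in $K$ and sum to $u$. So there is just one of them. By Lemma~\ref{lem:weights}, each non-local simple module has dimension $c\sqrt u$ with $c$ fixed. In particular all $x_j$ and $\lambda_a$ lie in a fixed abelian number field.

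\begin{lem}\label{lem:bulk}
Let $j\notin B$ be a sequence of simple objects. Then either $x_j$ is fixed, or all conjugates of $x_j$ tend to $0$.
\end{lem}

\begin{proof}
The module $A\otimes j$ has no local summand. So $x_j=\big(\sum m_ic_i\big)/(u^{1/2}+u^{-1/2})$, with integers $m_i\ge0$ and fixed $c_i>0$. The square of the denominator is rational. Thus $x_{gj}=|g(x_j)|\lesssim x_j$ for all $g$. Applying this to $gj$ gives $x_{gj}\asymp x_j$. If $x_j$ does not tend to $0$, then the algebraic integer $1/x_j$ has bounded conjugates and is fixed.
\end{proof}

\begin{lem}\label{lem:poles}
Suppose that for fixed $\alpha_a,\beta_a\in\C$
\[
 \sum_{a\text{ split}}\frac{\alpha_a(\lambda_a-1)+\beta_a\sqrt{\lambda_a}}{\lambda_a+1}=0\ .
\]
Then $\sum_{a\in\mc K}\alpha_a=\sum_{a\in\mc K}\beta_a=0$.
\end{lem}

\begin{proof}
Choose monomial coordinates for the $\sqrt{\lambda_a}$. After a change of basis and a rescaling, $\sqrt u=q_1^e$ with $e>0$. The hypothesis is then an identity of rational functions in $q$.

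A term has a pole along $q_1=\exp(\pm\pi i/2e)$ only if $\sqrt{\lambda_a}=q_1^m$ with $m\equiv e\pmod{2e}$. Since $1\le\lambda_a\le u$, this forces $\lambda_a=u$. The two residues give $\sum_{a\in\mc K}(-2\alpha_a\pm i\beta_a)=0$.
\end{proof}

\subsection{Eigenvectors supported on $B$}

\begin{lem}\label{lem:sparse}
The order of $T_2$ is bounded, the entries of $U$ lie in a fixed finite set, and each row of $U$ has boundedly many non-zero entries.
\end{lem}

\begin{proof}
We first bound $v_{\mf p}(1+u)$ for primes $\mf p$ of $K$ above $2$. Let $\varepsilon$ generate the totally positive units, so that $\varepsilon^3\equiv1\pmod{\mf p}$. Write $u=\varepsilon^{2^sm}$ with $m$ odd. Then
\[
 v_{\mf p}(1+u)\le v_{\mf p}(1+u^3)=v_{\mf p}\big(1+\varepsilon^{3\cdot2^s}\big)\ .
\]
The right side is finite and equals $v_{\mf p}(2)$ for large $s$.

So $\Dim\mc D=(1+u)^2\Dim\mc C$ has bounded valuation above $2$. By (M2) the order of $T_2$ is bounded. The entries of $(\Dim\mc D)\,U$ are algebraic integers, so by Lemma~\ref{lem:integral} a fixed power of $2$ clears the denominators of $U$.

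By (M1), an automorphism which fixes the $2$-primary $n$-th roots of unity only permutes the terms of the sum $U_{ij}=\sum_l\overline{S_{il}}\,\theta_{l,2}\,S_{lj}$. So the entries lie in a fixed number field. All conjugates of $U$ are unitary, which gives both remaining claims.
\end{proof}

The automorphism $\sigma$ does not commute with limits, and we make use of the discrepancy. For a sequence $\alpha$ of algebraic numbers with bounded conjugates, put
\[
 \partial\alpha=\lim\alpha-\sigma^{-1}\big(\lim\sigma(\alpha)\big)\ .
\]
This is linear over fixed algebraic numbers and vanishes on them. By Lemma~\ref{lem:bulk}, $\partial x_j=0$ for every sequence $j\notin B$. Define $z=\sum_{j\in B}(\partial x_j)\,e_j$. The branching rules give
\begin{equation}\label{eq:z}
 z=\sum_{a\text{ split}}z_a\,w_a\quad\text{with $z_a\in\C$ fixed},\qquad z_a=x^0_a\ \text{ for }a\in\mc K\ .
\end{equation}

For $k\in\mc K$ simple, the vector $Se_k$ has entries $\chi_j(k)\,x_j$, and $U(Se_k)=\theta_{k,2}\,Se_k$. The numbers $\chi_j(k)$ are character values of a fixed fusion ring, so they lie in a finite set. By Lemma~\ref{lem:sparse}, any sequence of rows of this eigenvector equation is a linear relation with boundedly many terms and fixed coefficients. Applying $\partial$ yields
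\begin{equation}\label{eq:eigen}
 Uz^k=\theta_{k,2}\,z^k\ ,\qquad z^k=\sum_{a\text{ split}}\chi^0_a(k)\,z_a\,w_a\ .
\end{equation}
In particular $Uz=z$.

\begin{lem}\label{lem:trivial}
We may assume that $\mc K$ is trivial.
\end{lem}

\begin{proof}
Let $\mc D_Y$ be the subcategory generated by $Y$. It is the centraliser of $\mc K$, and $\mc E=\mc D_Y\cap\mc K$ is the symmetric centre of both \cite{DGNO}.

Suppose that a simple $k\in\mc E$ has twist $-1$. As $Ux=x$ and $U$ is unitary, \eqref{eq:eigen} gives $\langle x,z^k\rangle=0$. Now $\langle x,w_a\rangle=x^0_a(\lambda_a-1)/(\lambda_a+1)$, and $\chi_a^0(k)=d_k$ for $a\in\mc K$. So Lemma~\ref{lem:poles} and \eqref{eq:z} give $d_k\sum_{a\in\mc K}(x^0_a)^2=0$, which is absurd.

Hence $\mc E$ is Tannakian, and the de-equivariantisation of $\mc D_Y$ by $\mc E$ is modular \cite{DGNO}. For simple $k\in\mc E$ the object $k\otimes Y$ is simple, and it is isomorphic to $Y$ only for $k=\one$. So the image of $Y$ is simple, and the image of $A$ is a connected \'etale algebra. Its category of local modules has dimension at most $\Dim\mc C$. The image of $Y$ generates, so its centraliser is trivial.
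\end{proof}

\subsection{The indicator of $Y$}

From now on $\mc K$ is trivial, so $\lambda_a=u$ only for $a=\one$. Write $SL_2(\Z/n)$ as the product of its $2$-part and its odd part. Let $G$ be the signed permutation matrix given by $\rho$ on the element which is $1$ in the $2$-part and $\diag(\frac12,2)$ in the odd part. Put
\[
 y=G\,U^{-1}T_2\,x\ .
\]

Then $y=\rho(\gamma)e_\one$, where $\gamma$ has first column $(1,2)$ in the $2$-part and $(0,2)$ in the odd part. The first column of $\mf s\mf t^2\mf s$ is $(-1,2)$, and a power of $\mf t$ maps it to that of $\gamma$. Since $e_\one$ is an eigenvector of $T$, we get $|y_j|=|(ST^2x)_j|$ for all $j$. So \eqref{eq:bantay} reads
\begin{equation}\label{eq:nu}
 \nu(V)=\sum_j|y_j|^2\chi_j(V)\ .
\end{equation}

The vector $y^0=\iota^*y=\rho^0(\gamma)e_\one$ is a fixed unit vector. For split $a$ define $\beta_a$ by
\begin{equation}\label{eq:beta}
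 y_{a^+}=\frac{y^0_a\lambda_a+\beta_a\sqrt{\lambda_a}}{1+\lambda_a}\ ,\qquad
 y_{a^-}=\frac{y^0_a-\beta_a\sqrt{\lambda_a}}{1+\lambda_a}\ .
\end{equation}
Substituting the branching rules into \eqref{eq:nu} gives
\[
 1+\nu(Y)=\sum_{j\in B}|y_j|^2\chi_j(A)=\|y^0\|^2+\sum_{a\text{ split}}|\beta_a|^2\ .
\]
The object $Y$ is self-dual, so $\nu(Y)=\pm1$. Hence $\nu(Y)=1$ and $\sum|\beta_a|^2=1$.

The $\beta_a$ are fixed. To see this, note that
\[
 \beta_a\sqrt{\lambda_a}=y^0_a-x^0_a\,\chi_{a^-}(S^{-1}y)\ ,\qquad S^{-1}y=G^{-1}T_2^{-1}Ue_\one\ .
\]
By Lemma~\ref{lem:sparse}, $\beta_a\sqrt{\lambda_a}$ has bounded denominator, and like the entries of $y$ it lies in a fixed cyclotomic field. The identity $\sum|\beta_a\sqrt{\lambda_a}|^2/\lambda_a=1$ holds for all conjugates, and the $\lambda_a$ are totally positive units. So $\beta_a^2$ has bounded degree, bounded denominator and bounded conjugates.

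\begin{proof}[Proof of Proposition~\ref{prp:two}]
Since $Uz=z$, we have
\begin{equation}\label{eq:key}
 \langle y,Gz\rangle=\langle T_2x,z\rangle\ .
\end{equation}
The matrix $G$ sends $w_a$ to $\pm w_{a'}$, where $\lambda_{a'}^{\pm1}$ is conjugate to $\lambda_a$. In particular $Gw_\one=\pm w_\one$. By \eqref{eq:beta},
\[
 \langle y,w_a\rangle=\frac{y^0_a(\lambda_a-1)+2\beta_a\sqrt{\lambda_a}}{\lambda_a+1}\ ,\qquad
 \langle T_2x,w_a\rangle=\frac{\theta_{a,2}\,x^0_a(\lambda_a-1)}{\lambda_a+1}\ .
\]
So Lemma~\ref{lem:poles} applies to \eqref{eq:key}. As $z_\one\neq0$, it gives $\beta_\one=0$ and $y^0_\one=\pm x^0_\one$. The unit of $\mc D$ is $\one^-$, so \eqref{eq:beta} shows that
\[
 y_\one=\pm x_\one\ .
\]

Multiply \eqref{eq:nu} by $d_V$ and sum over the simple objects $V$. Only $j=\one$ contributes, and we obtain
\[
 \sum_V\nu(V)\,d_V=|y_\one|^2\Dim\mc D=1\ .
\]
Modulo any prime above $2$, the square of the left side is congruent to $\Dim\mc D$, because the objects which are not self-dual come in pairs. Thus $\Dim\mc D$ is prime to $2$. By (M2), $T_2=U=1$.

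Consequently $y=Gx=SG^{-1}e_\one=\pm Se_W$ for a simple object $W$. From $y_\one=\pm x_\one$ we get $d_W=1$. So $W$ is invertible and $|y_j|=x_j$ for all $j$. Now \eqref{eq:nu} gives
\[
 \nu(Y)=\sum_jx_j^2\,\chi_j(Y)=\dim\Hom(\one,Y)=0\ ,
\]
contradicting $\nu(Y)=1$.
\end{proof}

\section{Proof of the finiteness theorems}\label{sec:proofs}

We now combine the three steps. In the setting of Theorem~\ref{thm:orb} put $\mc F=\mc D_A$, and in that of Theorem~\ref{thm:fus} put $\mc C=\operatorname{Vect}$ and $b=r$. In both cases $\mc F$ is a unitary fusion category with at most $b$ weights over $\mc C$. Its rank is bounded by Lemma~\ref{lem:weights}. Since $\Dim\mc D\cdot\Dim\mc C=(\Dim\mc F)^2$ for an orbifold, it suffices to bound $\Dim\mc F$.

\begin{proof}[Proof of part (a)]
By Lemma~\ref{lem:weights}, the simple dimensions of $\mc F$ lie in a finitely generated group. Suppose that a sequence of such categories has unbounded dimension. Replace $\mc F$ by a fusion subcategory which is minimal among those of unbounded dimension. Propositions~\ref{prp:quad} and \ref{prp:extract} then produce a sequence which Proposition~\ref{prp:two} excludes.
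\end{proof}

For part (b) we bound the discriminant by a Gauss sum estimate. Estimates of this kind were used in \cite{Os2,La}, and conductor bounds for global dimensions are developed in \cite{Sch1}.

\begin{proof}[Proof of part (b)]
Let $K$ be the quadratic field and $t\in K$ the sum of the weights. Each weight is at least $1$, so its conjugate is at most $M$. Hence the conjugate $t'$ of $t$ is at most $bM$. We may assume that $t\ge2bM$.

Let $p$ be an odd prime which ramifies in $K$ but not in $\Q(\Dim\mc C)$. Its inertia group $\Z_p^\times$ in the Galois group of the maximal cyclotomic field acts on $K$ through the Legendre symbol $\epsilon$.

We use the modular data of the centre of $\mc F$, for which $\zeta=1$ and
\[
 \frac{1}{t\Dim\mc C}=\sum_jx_j^2\,\theta_j\ .
\]
The kernel of $\epsilon$ fixes $\Dim\mc F$, so by dominance it fixes every $x_j^2$. Write $x_j^2=\alpha_j+\beta_j$, where $\Z_p^\times$ fixes $\alpha_j$ and acts on $\beta_j$ by $\epsilon$. Then $|\beta_j|\le\alpha_j$ and $\sum\alpha_j=1$.

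Apply the average of $\epsilon(g)g$ over $g\in\Z_p^\times$ to the displayed identity. If the order of $\theta_j$ is prime to $p$, the $j$-th term becomes $\beta_j\theta_j$. These terms sum to zero, because by (M1) an element with $\epsilon(g)=-1$ permutes such objects, preserves $\theta_j$ and changes the sign of $\beta_j$. Every other term has absolute value at most $\alpha_j(\sqrt p+1)/(p-1)$, by the evaluation of quadratic Gauss sums. Therefore
\[
 \frac{1}{4bM\Dim\mc C}\ \le\ \frac{1}{2\Dim\mc C}\Big(\frac1{t'}-\frac1t\Big)\ \le\ \frac1{\sqrt p-1}\ .
\]

This bounds $p$, so only finitely many fields $K$ occur. Their positive integers of norm at most $M$ in absolute value lie in one finitely generated group, and part (a) applies.
\end{proof}

\appendix
\section{Appendix: integrality away from 2}

We prove Lemma~\ref{lem:integral}. The congruence for rotation operators used below also underlies the Cauchy theorems of \cite{KSZ,BNRW}.

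Let $\mf p$ be a prime above an odd prime $p$ in a number field containing the modular data. Let $\mc O$ be its local ring, with uniformiser $\pi$. Choose a power $Q$ of the order of the residue field such that $Q$ is congruent to $0$ modulo the $p$-part of $n$, and to $1$ modulo the prime-to-$p$ part of $n$. Define the linear map
\[
 \psi(f)=T^Q\,S\,T^Q\,N_f\,T^{-Q}\,x\ .
\]

\emph{A congruence.} Let $V,W$ be simple. By (M3), the coefficient of $e_W$ in $\psi(e_V)$ is $\theta_W^Q$ times the trace of an operator on $\Hom(W,V^{\otimes Q})$ whose eigenvalues $\omega$ satisfy $\omega^Q=\theta_W^{-1}$. Modulo a prime above $\mf p$ we have $(\theta_W^Q\omega)^Q\equiv1$, and hence $\theta_W^Q\omega\equiv1$. So the coefficient is integral and congruent to $\dim\Hom(W,V^{\otimes Q})$.

The $Q$-th power map is additive on $R\otimes\mc O/\pi$ and fixes the scalars. Thus $\psi$ preserves $R\otimes\mc O$, and
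\begin{equation}\label{eq:frob}
 \psi(f)\equiv f^Q\pmod{\pi}\qquad\text{for all }f\in R\otimes\mc O\ .
\end{equation}

\emph{Fixed points of $\psi$.} Put $\tau=\rho(\mf t^Q)=\zeta^{-Q}T^Q$ and $\upsilon=S\tau S^{-1}=S^{-1}\tau S$. The element $\mf t^Q$ equals $\mf t$ in the prime-to-$p$ part of $SL_2(\Z/n)$ and is trivial in the $p$-part. So the braid relation $\tau\upsilon\tau=\upsilon\tau\upsilon$ holds.

For $f=\upsilon^me_\one$ we have $N_f=\upsilon^m$, and
\[
 \psi(f)=\zeta^Q\,\tau\upsilon\,\tau^m\,\upsilon^{-1}e_\one=\zeta^Q\,\upsilon^m\tau\,e_\one=f\ .
\]
These elements span the space of all $f$ for which $\chi_j(f)$ depends only on $\theta_j^Q$. So $\psi$ is the identity on that space.

\emph{Conclusion.} Let $e$ be an idempotent in that space, and let $k\ge0$ be minimal with $\pi^ke\in R\otimes\mc O$. If $k>0$, then \eqref{eq:frob} gives
\[
 \pi^ke=\psi(\pi^ke)\equiv(\pi^ke)^Q=\pi^{k(Q-1)}\cdot\pi^ke\equiv0\pmod\pi\ ,
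\]
contrary to minimality. So $e\in R\otimes\mc O$.

As $p$ is odd, $\theta_{j,2}$ depends only on $\theta_j^Q$. Hence the element $f$ with $\chi_j(f)=\theta_{j,2}$ is a combination of such idempotents with roots of unity as coefficients. It lies in $R\otimes\mc O$, and $U=N_f$. \qed

\end{document}
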